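# Rates of convergence for reflecting random walk in fractal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error in the random walk approximation of reflecting Brownian motion in every bounded domain, both in total variation and along paths. In Lipschitz domains and in many fractal domains, the error has exactly the order of the volume that the grid misses. For the von Koch snowflake and mesh $\varepsilon$, this order is $\varepsilon^{2-\log 4/\log 3}$.

## 1. Introduction

Burdzy and Chen [4] proved that stationary reflecting Brownian motion $X$ in a bounded domain $D\subset\mathbb R^d$ is the weak limit of simple random walks $X^\varepsilon$ on grids made of lattice cubes inside $D$. Their proof uses compactness and gives no bound on the error. In this paper we determine the size of the error for the same walks.

Let $d\ge2$, let $m$ be Lebesgue measure, fix $x_0\in D$, and put $\delta(x)=\operatorname{dist}(x,D^c)$. Let $D(r)$ be the component of $\{\delta>r\}$ containing $x_0$; it is empty if $r\ge\delta(x_0)$. Set $V(r)=m(D\setminus D(r))$. Roughly, $V(\varepsilon)$ is the volume that the walk cannot reach.

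For every bounded domain we define a function $\Theta(r)\ge V(r)$ which does not involve the lattice and tends to $0$ with $r$. At an exponential time, the error lies between $c\,\Theta(c\varepsilon)$ and $C\,\Theta(C\varepsilon)$ (Theorem 2.2). From any starting point in $D$ and at any fixed time, the total variation error is $O(\Theta(C\varepsilon))$, once each vertex is spread over a small cube. We also bound
$$
w(\varepsilon)=\inf\,\sup_{t\le1}\mathbb E|X^\varepsilon_t-X_t|,\qquad
W(\varepsilon)=\inf\,\mathbb E\sup_{t\le1}|X^\varepsilon_t-X_t|,
$$
where the infima are over couplings of the stationary processes (Theorem 3.3). The bound on $W$ implies the weak convergence in $\overline D$ proved in [4].

Theorem 4.1 estimates $\Theta$. Its main case is that of an arbitrary bounded simply connected planar domain. There $V(r)=O(r^\gamma)$ implies $\Theta(r)=O(r^\gamma)$ whenever $\gamma$ is below a universal constant $a_*$. The implication is false for $a_*<\gamma\le1$ (Example 4.2).

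For Lipschitz domains, with $\gamma=1$, and for a class of fractal domains including the snowflake, Theorem 5.3 gives $w(\varepsilon)\le\varepsilon^{\gamma}$ and $W(\varepsilon)\le\varepsilon^{\gamma/2}$ up to logarithmic factors. The first exponent is exact whenever $V(r)\asymp r^\gamma$. One might expect the same exponent for $W$, but Example 5.5 shows that $\gamma/2$ is optimal in this class.

The earlier results that we know are qualitative. Extension domains were treated in [3]. Chen and Fan [7] proved a local limit theorem in Lipschitz domains, and Hino, Maki and Matsuura [12] studied chains on partitions. Chen and Li [8] recently extended [4] to variable coefficients and jumps, for stationary processes. Our argument replaces the special test functions of [4] by a comparison of two minimization problems.

We recall the definition of $X$. It is the continuous process associated with the Dirichlet form $\int_D|\nabla u|^2$ on $W^{1,2}(D)$, projected to $\overline D$; see [4]. We have normalized time so that its generator is the Neumann Laplacian $\Delta$. Its transition density $p_t(x,y)$ is smooth and positive on $D\times D$.

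A domain is *uniform* if any $x,y\in D$ are joined by a curve in $D$ of length at most $C_0|x-y|$ on which $\min(|x-z|,|y-z|)\le C_0\delta(z)$. Lipschitz domains and the snowflake are uniform. A *$C^\alpha$ domain*, $0<\alpha\le1$, is locally the region above the graph of an $\alpha$-Hölder function. A *Hölder domain* is the image of the unit disk $\mathbb D$ under a Hölder continuous conformal map.

Section 2 compares the energy forms, and Section 3 deduces rates in all bounded domains. Section 4 estimates $\Theta$, and Section 5 constructs the sharp couplings. Throughout, $\varepsilon$ is small. Constants $c,C$ may depend on $D$, $x_0$, fixed exponents and the parameter $b$ below.

## 2. Energy form estimates

Fix $b>0$. Consider the closed cubes of $\varepsilon\mathbb Z^d$ contained in $\{\delta>b\varepsilon\}$. Keep those that are joined to one containing $x_0$ by a chain of such cubes sharing faces. Their vertices and edges form the graph $D_\varepsilon$. This is the graph of [4], where $\varepsilon=2^{-k}$ and $b<1$.

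The walk $X^\varepsilon$ jumps at rate $2d\varepsilon^{-2}$ to a uniformly chosen neighbor. Its generator $\mathcal L$ is symmetric for the weights $\varepsilon^d\deg(x)/(2d)$, and its Dirichlet form is
$$
\mathcal E_\varepsilon(f)=\varepsilon^{d-2}\sum_{\text{edges }xy}(f(x)-f(y))^2 .
$$
Let $U_x$ be the half-open cube centered at $x$ with volume $\varepsilon^d\deg(x)/(2d)$, and let $U=\bigcup U_x$. We identify functions on $D_\varepsilon$ with step functions on $U$, and write $\pi$ for averaging over the cells $U_x$. For $0<t\le1$, put
$$
P_s=e^{s\Delta}\mathbf 1_D,\quad P_s^\varepsilon=e^{s\mathcal L}\pi,\quad K=(1-t\Delta)^{-1}\mathbf 1_D,\quad K^\varepsilon=(1-t\mathcal L)^{-1}\pi .
$$
Extending functions by zero, we view these as symmetric contractions of every $L^p(D\cup U)$. Let $p_s^\varepsilon$ be the kernel of $P^\varepsilon_s$, and let $R=K^\varepsilon-K$. Thus $(\mathbf 1_A,R\mathbf 1_B)$ is the error in the stationary mass of paths that start in $A$ and are in $B$ at an exponential time of mean $t$.

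Put $\kappa=b+4\sqrt d$ and $b'=\min(b,1/2)$. The lattice cubes that meet the connected open set $D((b+\sqrt d)\varepsilon)$ are connected through faces, so all of them are kept. In particular, $D(\kappa\varepsilon)\subset U$. Let $\Lambda(r)=(D\cup U)\setminus D(r)$. If $r\ge\kappa\varepsilon$ and $U_x\not\subset D(r)$, then $B(x,b'\varepsilon)\subset D\setminus D(2r)$. These balls are disjoint, so such cells have total volume at most $CV(2r)$, and
$$
m(\Lambda(r))\le CV(2r),\qquad r\ge\kappa\varepsilon. \tag{2.1}
$$

For $|g|\le1$ and $r\ge0$, define
$$
F_r(v)=\int_{D(r)}\big((v-g)^2+t|\nabla v|^2\big),\qquad J_r(g)=\min_{v\in W^{1,2}(D(r))}F_r(v),
$$
$$
\Theta(r,t)=\sup_{|g|\le1}\big(J_0(g)-J_r(g)\big),\qquad \Theta(r)=\Theta(r,1).
$$
The minimizers are bounded by $1$, and $J_r(g)\le\|g\|_2^2$. For $r=0$ the minimizer is $Kg$, and $J_0(g)=\int_Dg^2-(g,Kg)$. Using $Kg$ as a competitor for $J_r$ gives
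$$
t\int_{D\setminus D(r)}|\nabla Kg|^2\le J_0(g)-J_r(g). \tag{2.2}
$$

**Lemma 2.1.** *We have $\Theta(r,t)\ge V(r)$, and $V(r)\ge cr$ for small $r$. Moreover, $\Theta(r)\downarrow0$ as $r\downarrow0$.*

*Proof.* Let $g_n=\operatorname{sgn}(\sin nx_1)\mathbf 1_{D\setminus D(r)}$. Then $J_r(g_n)=0$ and $g_n\to0$ weakly. The functions $Kg_n$ are bounded in $L^\infty$ and in $W^{1,2}(D)$, hence precompact in $L^2(D)$. So $J_0(g_n)\to V(r)$.

Every line parallel to the first axis that meets a fixed ball in $D$ contains a segment of length $r$ in $D\setminus D(r)$. Hence $V(r)\ge cr$.

Monotonicity is clear. Let $r_n\to0$ and $|g_n|\le1$, and let $v_n$ attain $J_{r_n}(g_n)$. By Rellich's theorem on interior balls, a subsequence of $v_n$, extended by zero, converges in $L^2(D)$ to some $v$. Also $\int_D|\nabla v|^2\le\liminf\int_{D(r_n)}|\nabla v_n|^2$. Using $v$ as a competitor gives $J_0(g_n)\le J_{r_n}(g_n)+o(1)$ along this subsequence. ∎

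**Theorem 2.2.** *Let $D$ be any bounded domain. For $\varepsilon^2\le t\le1$ and $|g|\le1$,*
$$
|(g,Rg)|\le C\Big(J_0(g)-J_{2\kappa\varepsilon}(g)+V(2\kappa\varepsilon)+\varepsilon t^{-1/2}\|g\|_2^2\Big). \tag{2.3}
$$
*For $t=1$ we have $\|R\|_{\infty\to1}\le C\,\Theta(2\kappa\varepsilon)$. If $b_0:=b-\sqrt d/2>0$, we also have $\|R\|_{\infty\to1}\ge c\,\Theta(b_0\varepsilon)$.*

*Proof.* Put $\tau=\varepsilon t^{-1/2}\|g\|_2^2$ and
$$
J^\varepsilon(g)=\min_f\Big(\int_U(f-g)^2+t\mathcal E_\varepsilon(f)\Big)=\int_Ug^2-(g,K^\varepsilon g).
$$
Then $(g,Rg)$ differs from $J_0(g)-J^\varepsilon(g)$ by at most $m(D\triangle U)\le CV(2\kappa\varepsilon)$.

*Step* 1. Let $If$ be the multilinear interpolation of $f$. On a lattice cube, $\partial_iIf$ is a convex combination of the $2^{d-1}$ difference quotients in direction $i$, and each weight has mean $2^{1-d}$. Also, $|If-f|$ is at most the oscillation of $f$ on the vertices of the cube. Hence, for $q\ge2$,
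$$
\int_{D(\kappa\varepsilon)}|\nabla If|^2\le\mathcal E_\varepsilon(f),\qquad
\|If-f\|_{L^q(D(\kappa\varepsilon))}\le C\varepsilon^{1+d/q-d/2}\mathcal E_\varepsilon(f)^{1/2}. \tag{2.4}
$$
Take $f=K^\varepsilon g$ and $q=2$. Since $t\mathcal E_\varepsilon(f)\le\|g\|_2^2$, the competitor $If$ gives $J_{\kappa\varepsilon}(g)\le J^\varepsilon(g)+C\tau$.

*Step* 2. Let $u=Kg$. Call a vertex *deep* if it lies in $D(\kappa\varepsilon)$. Let $f(x)$ be the mean of $u$ over $U_x$ if $x$ is deep, and over $B(x,b'\varepsilon)$ otherwise. If $x$ and $y=x+\varepsilon e_i$ are deep, Jensen's inequality gives
$$
\varepsilon^{d-2}(f(y)-f(x))^2\le\int_0^1\!\int_{U_x+s\varepsilon e_i}|\partial_iu|^2\,dz\,ds. \tag{2.5}
$$
These terms sum to at most $\int_D|\nabla u|^2$.

For any other edge, both averaging sets lie in a convex subset of $D\setminus D(2\kappa\varepsilon)$ of diameter at most $C\varepsilon$. This set is $B(x,2\sqrt d\,\varepsilon)$ if an endpoint $x$ is deep, and the $b'\varepsilon$-neighborhood of the edge otherwise. By Poincaré's inequality and bounded overlap, these edges contribute at most $C\int_{D\setminus D(2\kappa\varepsilon)}|\nabla u|^2$.

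On the deep cells, $\|f-u\|_2\le C\varepsilon\|\nabla u\|_2$. The other cells have total volume at most $CV(2\kappa\varepsilon)$. By (2.2),
$$
J^\varepsilon(g)\le J_0(g)+C\big(J_0(g)-J_{2\kappa\varepsilon}(g)+V(2\kappa\varepsilon)+\tau\big).
$$
With Step 1, this proves (2.3). The upper bound on $\|R\|_{\infty\to1}$ follows by polarization and Lemma 2.1.

*Step* 3. Let $t=1$ and $b_0>0$. The closed cubes of side $\varepsilon$ centered at the vertices form a connected subset of $\{\delta>b_0\varepsilon\}$ containing $x_0$. So they lie in $D(b_0\varepsilon)$. Averaging the minimizer for $J_{b_0\varepsilon}(g)$ over them and arguing as in (2.5), we get $J^\varepsilon(g)\le J_{b_0\varepsilon}(g)+C\varepsilon$. Thus
$$
\Theta(b_0\varepsilon)\le\|R\|_{\infty\to1}+m(D\setminus U)+C\varepsilon .
$$
Finally, $\|R\|_{\infty\to1}\ge|(1,R1)|=m(D\setminus U)\ge V(b_0\varepsilon)\ge c\varepsilon$. ∎

## 3. Invariance principle with a rate

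The first lemma is a form of the identity behind the Trotter–Kato theorem [15, Chapter IX].

**Lemma 3.1.** *For $T>0$,*
$$
(P_T^\varepsilon-P_T)K^2=\frac1t\int_0^TP^\varepsilon_{T-s}RP_s\,ds-P_T^\varepsilon RK+RP_TK .
$$
*The same identity holds with the two processes interchanged.*

*Proof.* We have $t\mathcal LK^\varepsilon=K^\varepsilon-\pi$ and $t\Delta K=K-\mathbf 1_D$. So the derivative of $P^\varepsilon_{T-s}K^\varepsilon KP_s$ in $s$ is $-t^{-1}P^\varepsilon_{T-s}RP_s$. The integral term therefore equals $K^\varepsilon(P_T^\varepsilon-P_T)K$. Now expand the right side. ∎

Given $X^\varepsilon$, let $Y_s$, for dyadic $s$, be independent uniform points of the cells $U_{X^\varepsilon_s}$. Then $Y$ is Markov with transition density $p^\varepsilon$. For the stationary processes, let $\eta_j$ be the total variation distance between the laws of $X$ and $Y$ at the two times $0$ and $2^{-j}$. Let $\zeta_j$ be the corresponding distance at all the times in $2^{-j}\mathbb Z\cap[0,1]$.

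The next lemma combines dyadic refinement, as in the Komlós–Major–Tusnády construction, with maximal coupling of skeletons, as in [16].

**Lemma 3.2.** *If $n\ge1$ and $2^{-n}\ge\varepsilon^2$, then*
$$
w(\varepsilon)\le Cn\Big(2^{-n/2}+\sum_{j=0}^n2^{-j/2}\eta_j\Big),\qquad
W(\varepsilon)\le Cn\Big(2^{-n/2}+\sum_{j=0}^n2^{-j/2}\zeta_j\Big).
$$
*Moreover, $\zeta_j\le C2^j\eta_j$.*

*Proof.* The Lyons–Zheng decomposition ([10, Section 5.7], [3]) writes the increments of either stationary process $Z$ in terms of a forward and a backward martingale. These are Brownian motions for $X$. For $X^\varepsilon$, they are compensated sums of jumps of size $\varepsilon$ occurring at rate $2d\varepsilon^{-2}$. The exponential maximal inequality gives
$$
\mathbb P\Big(\sup_{s\le t}|Z_s-Z_0|>\lambda\sqrt t\Big)\le Ce^{-c\lambda},\qquad t\ge\varepsilon^2. \tag{3.1}
$$
So, outside an event of probability $2^{-n}$, both paths oscillate by at most $Cn2^{-j/2}$ on every dyadic interval of every level $j\le n$.

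For probability measures $\mu,\mu'$ and Markov kernels $k,k'$, the triangle inequality gives
$$
\int\|k(z,\cdot)-k'(z,\cdot)\|\,\mu(dz)\le2\|\mu\otimes k-\mu'\otimes k'\|. \tag{3.2}
$$
By stationarity, the laws of $N$ consecutive steps of length $2^{-j}$ are therefore within $(2N+1)\eta_j$. This bounds $\zeta_j$.

To bound $w$, couple $(X_0,X_1)$ and $(Y_0,Y_1)$ maximally. Given the values at level $j-1$, fill in each midpoint independently, by a maximal coupling of the two bridge laws. The Markov property shows that the marginals are correct. After level $n$, complete both paths by their conditional laws.

Call an interval *matched* if $X=Y$ at both ends. By (3.2) and the case $N=2$, a given interval of level $j-1$ is matched but has unequal midpoints with probability at most $C\eta_j$. Fix $s$, and follow the nested dyadic intervals containing it. If the first unmatched one has level $j$, then $|X_s-X_s^\varepsilon|\le Cn2^{-j/2}$ outside the exceptional event. If all are matched, this holds with $j=n$. Summing proves the bound on $w$.

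For $W$, couple all midpoints of each level maximally as one vector. By (3.2), the first disagreement occurs at level $j$ with probability at most $C\zeta_j$. The same bounds then hold for all $s$ at once. ∎

Let $G_s$ be the heat kernel of $\Delta$ on $\mathbb R^d$, and let $\varepsilon^dG^\varepsilon_s$ be the law of the free walk started at $0$. We use two forms of the local central limit theorem; see [17, Theorems 2.1.3 and 2.5.6], together with the exponential tail bound for $s\le\varepsilon|y|$. For $y\in\varepsilon\mathbb Z^d$,
$$
|G^\varepsilon_s(y)-G_s(y)|\le C\varepsilon^2(s+|y|^2)^{-1-d/2}\qquad\text{if }s+|y|^2\ge\varepsilon^2, \tag{3.3}
$$
$$
\big|\log\big(G^\varepsilon_s(y)/G_s(y)\big)\big|\le C\varepsilon s^{-1/2}\big(1+|y|^3s^{-3/2}\big)\qquad\text{if }s\ge\varepsilon^2,\ |y|\le cs/\varepsilon. \tag{3.4}
$$

**Theorem 3.3.** *Let $D$ be any bounded domain.*

(i) *If $\kappa\varepsilon\le\rho\le\min(1,\sqrt T)$ and $x\in D(2\rho)$, then*
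$$
\|p_T^\varepsilon(x,\cdot)-p_T(x,\cdot)\|_1\le C(1+T)\rho^{-d-4}\,\Theta(2\kappa\varepsilon).
$$

(ii) *Let $\omega=\inf_{0<\rho\le1}\{V(\rho)+\rho^{-d-4}\Theta(2\kappa\varepsilon)\}$. Then $\omega\to0$ as $\varepsilon\to0$, and $W(\varepsilon)\le C\sqrt\omega\,\log(1/\omega)$.*

(iii) *Suppose $b>\sqrt d/2$. Then $w(\varepsilon)\ge cV(b_0\varepsilon)$. If $p_{T/2}$ is bounded, the norm in* (i) *is at least $c(x,T)V(b_0\varepsilon)$.*

*Proof.* (i) By Lemma 2.1 we may assume that $\varepsilon/\rho$ is small. Fix a smooth function $\chi_0$ that equals $1$ near $(0,0)$ and is supported in $\{|s|<1,\ |y|<1/2\}$. Put
$$
\chi(s,y)=\chi_0\big(s/\rho^2,(y-x)/\rho\big),\qquad \phi_s=(\Delta-\partial_s)\big(\chi\,G_s(\cdot-x)\big).
$$
Define $\phi_s^\varepsilon$ in the same way from $\mathcal L$ and $G^\varepsilon_s$, centered at the vertex whose cell contains $x$. Duhamel's formula gives
$$
p_T(x,\cdot)=\int_0^{\rho^2}P_{T-s}\phi_s\,ds,\qquad p^\varepsilon_T(x,\cdot)=\int_0^{\rho^2}P^\varepsilon_{T-s}\phi^\varepsilon_s\,ds .
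$$
Both sources vanish where $s+|y-x|^2\le c\rho^2$. By the product rule, they involve only the free kernel and its first derivatives or differences. So (3.3) yields $|\phi^\varepsilon_s-\phi_s|\le C\varepsilon\rho^{-d-3}$, and replacing $\phi^\varepsilon$ by $\phi$ costs $C\varepsilon/\rho$ in $L^1$.

Take $t=1$. Since $\phi_s\in C_c^\infty(D)$, we have $\phi_s=K^2(1-\Delta)^2\phi_s$, and $\|(1-\Delta)^2\phi_s\|_\infty\le C\rho^{-d-6}$. Lemma 3.1 and Theorem 2.2 give
$$
\|(P^\varepsilon_{T-s}-P_{T-s})\phi_s\|_1\le C(1+T)\rho^{-d-6}\Theta(2\kappa\varepsilon).
$$
Now integrate over $s$.

(ii) Lemma 2.1 shows that $\omega\to0$. Choose $\rho$ attaining the infimum within a factor of $2$. Then $\rho\le C\omega$ and $\varepsilon/\rho\to0$. By (i), applied with $\rho/4$, and by (2.1), we have $\eta_j\le C\omega$ whenever $2^{-j}\ge\rho^2$. Apply Lemma 3.2 with $2^{-n}\asymp\omega$.

(iii) Recall that $U\subset D(b_0\varepsilon)$. Fix $\phi\in C_c^\infty(D)$ with integral $1$. Then
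$$
\mathbb E\phi(X_0^\varepsilon)-\mathbb E\phi(X_0)=\frac{1+O(\varepsilon^2)}{m(U)}-\frac1{m(D)}\ge cV(b_0\varepsilon).
$$
As $\phi$ is Lipschitz, the first claim follows.

If $p_{T/2}$ is bounded, choose a compact set $E\subset D$ with $\|p_{T/2}\|_\infty m(D\setminus E)\le1/2$. Then $p_T(x,y)\ge\frac12\min_Ep_{T/2}(x,\cdot)>0$ for all $y\in D$. Integrate over $D\setminus U$. ∎

**Remark 3.4.** Our upper bounds on $W$ also hold for the discrete-time walk with steps of duration $\varepsilon^2/(2d)$. Realize it as the jump chain of $X^\varepsilon$. With probability $1-O(\varepsilon)$, the two clocks differ by at most $\varepsilon\log(1/\varepsilon)$ on $[0,1]$. By (3.1), the expected uniform distance between the two walks is at most $C\varepsilon^{1/2}\log^{3/2}(1/\varepsilon)$. In particular, the assumption $m(\partial D)=0$ in the discrete-time theorem of [4] is not needed for convergence in $\overline D$.

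## 4. Boundary layer estimates

Let $\mathcal S$ be the class of univalent maps $\psi$ on $\mathbb D$ with $\psi(0)=0$ and $\psi'(0)=1$. Let $a_*$ be the supremum of those $a>0$ for which
$$
\sup_{\psi\in\mathcal S}\int_{\mathbb D}\big((1-|z|)|\psi'(z)|\big)^{-a}\,dm<\infty. \tag{4.1}
$$
By Hölder's inequality, a uniform bound $\int_0^{2\pi}|\psi'(se^{i\theta})|^{-p}d\theta\le C(1-s)^{-\beta}$ gives (4.1) when $a\le p$ and $a(1+\beta/p)<1$.

The estimates tabulated by Hedenmalm and Shimorin [11] allow $p=0.8$ and $\beta=0.28$. Hence $a_*>0.74$, which is all that we use. The recent preprint [18] gives $p=1$ and some $\beta<1/4$, so that $a_*>4/5$; see also [2]. On the other hand, $a_*<1$, because the universal integral means spectrum is positive at $-1$ [19, Chapter 8].

**Theorem 4.1.** *The following bounds hold for small $r$, uniformly in $0<t\le1$.*

(i) *If $D$ is a $C^\alpha$ domain, then $V(r)\le Cr^\alpha$, and*
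$$
J_0(g)-J_r(g)\le Cr^\alpha(1+t^{-1/2}\|g\|_2^2)\qquad\text{for }|g|\le1 .
$$
*In particular, $\Theta(r)\le Cr^\alpha$.*

(ii) *If $D$ is uniform, then $\Theta(r,t)\le Cr^\gamma$ for some $\gamma>0$.*

(iii) *If $D\subset\mathbb R^2$ is simply connected and $0<a<a_*$, then*
$$
\Theta(r,t)\le C\sup_{\rho\ge r}\,(r/\rho)^aV(\rho).
$$

*Proof. Step* 1. We prove (i) by pushing $D$ into itself, as Burenkov and Davies [5] did for eigenvalues. Cover $\partial D$ by finitely many balls $B_i$ such that, in $4B_i$, the domain is the region above a Hölder graph in a direction $\nu_i$. Take smooth $\chi_i$ with $\mathbf 1_{2B_i}\le\chi_i\le\mathbf 1_{3B_i}$. Put $\Phi_i(x)=x+s\chi_i(x)\nu_i$, where $s=C_1r^\alpha$.

Each $\Phi_i$ moves points of $D$, and points of $\{\delta>r\}$, along segments within the same set. If $C_1$ is large, it maps $D\cap2B_i$ into $\{\delta>r\}$. So the composition $\Phi$ of all the $\Phi_i$ maps $D$ into $\{\delta>r\}$, and hence into $D(r)$ by connectedness. Since $\Phi$ is $(1+Cs)$-bi-Lipschitz, $V(r)\le Cs$.

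Let $v$ attain $J_r(g)$. Integrating along the segments gives
$$
\|v\circ\Phi-v\|_{L^2(D(r))}\le Cs\|\nabla v\|_2\le Cst^{-1/2}\|g\|_2 .
$$
Therefore $F_0(v\circ\Phi)\le J_r(g)+Cs(1+t^{-1/2}\|g\|_2^2)$, which proves (i).

*Step* 2. For (ii) and (iii) we will verify the following extension property, with some constant $A$.

**(E)** Every bounded $v\in W^{1,2}(D(r))$ agrees on $D(Ar)$ with some $\tilde v\in W^{1,2}(D)$ such that $\|\tilde v\|_\infty\le\|v\|_\infty$ and $\int_D|\nabla\tilde v|^2\le C\int_{D(r)}|\nabla v|^2$.

Let $u=Kg$ and $e(r)=t\int_{D\setminus D(r)}|\nabla u|^2$. We claim that (E) implies
$$
J_0(g)-J_r(g)\le C\big(V(Ar)+e(Ar)\big). \tag{4.2}
$$
Write the minimizer of $F_r$ as $u+v$, and put $\xi=t\int_{D(r)}|\nabla v|^2$. Then
$$
J_r(g)\ge F_r(u)+2\int_{D(r)}\big((u-g)v+t\nabla u\cdot\nabla v\big)+\xi .
$$
The corresponding integral over $D$, with $\tilde v$ in place of $v$, vanishes because $u$ minimizes $F_0$. The two integrands agree on $D(Ar)$. So the middle term is at least $-CV(Ar)-C\sqrt{e(Ar)\xi}$. Since $F_r(u)\ge J_0(g)-4V(r)-e(r)$, the claim follows.

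*Step* 3. Let $D$ be uniform. We use a one-scale version of Jones's extension [14], followed by Widman's hole-filling argument. Put $s=2(1+C_0)r$. The curves in the definition of uniformity give two facts.

- Two points $y,y'$ with $\delta\ge s$ are joined within $\{\delta\ge2r\}$ by a curve of length at most $C_0|y-y'|$. Its $r$-neighborhood lies in $D(r)$.
- Every $z\in D$ is within $C_0s$ of a point $z^*$ with $\delta(z^*)\ge s$. To find it, follow the curve from $z$ to $x_0$.

Let $\{z_i\}$ be a maximal $r$-separated subset of $D$. Take a partition of unity $\phi_i$ on $D$, with $\phi_i$ supported in $B(z_i,2r)$ and $|\nabla\phi_i|\le C/r$. Let $v_i$ be the mean of $v$ on $B(z_i^*,r)$. With $\chi=\min(1,(\delta/s-1)^+)$, set
$$
\tilde v=\chi v+(1-\chi)\sum_i\phi_iv_i .
$$
Subtract $v_i$, and apply Poincaré's inequality along the curves of the first fact, each covered by a bounded number of balls. This gives
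$$
\int_{D\cap B(z_i,r)}|\nabla\tilde v|^2\le C\int_{D(r)\cap B(z_i,Cr)}|\nabla v|^2. \tag{4.3}
$$
Summing over $i$ proves (E).

Let $\Sigma=D\cap\{\delta<2s\}$, which contains $D\setminus D(r)$. As $F_0(u)\le F_0(\tilde u)$,
$$
t\int_\Sigma|\nabla u|^2\le4m(\Sigma)+t\int_\Sigma|\nabla\tilde u|^2 .
$$
Sum (4.3) over the balls $B(z_i,r)$ that meet $\Sigma$. The corresponding balls $B(z_i^*,r)$ have bounded overlap, so $m(\Sigma)\le Cm(D(r)\setminus D(Ar))$ for large $A$. Thus $f=V+e$ satisfies $f(r)\le C(f(Ar)-f(r))$. Since $f\le2m(D)$, iteration gives $f(r)\le Cr^\gamma$. With (4.2), this proves (ii).

*Step* 4. From now on $D$ is simply connected. Let $\varphi:\mathbb D\to D$ be conformal with $\varphi(0)=x_0$, and put $\Omega(r)=\varphi^{-1}(D(r))$. We transfer functions to $\mathbb D$, which preserves Dirichlet integrals. By Koebe's theorem, $\delta(\varphi(z))\asymp(1-|z|)|\varphi'(z)|$. We claim that
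$$
z\in\Omega(r)\quad\Longrightarrow\quad[0,z]\cup B\big(z,\tfrac12(1-|z|)\big)\subset\Omega(cr). \tag{4.4}
$$
For the ball, this is the distortion theorem. For the segment, it is the known separation property of hyperbolic geodesics, whose proof we recall.

Let $\zeta$ be an interior point of the segment. Precompose $\varphi$ with a disk automorphism to get a map $\psi$ with $\psi(0)=\varphi(\zeta)$, for which the preimages of $x_0$ and $\varphi(z)$ are real and of opposite signs. The class $\mathcal S$ is bounded in the Hardy space $H^{1/4}$. By the maximal theorem, the upper and the lower half-disk each contain a radius on which $|\psi-\psi(0)|\le C|\psi'(0)|$. A path in $D(r)$ from $x_0$ to $\varphi(z)$ meets the image of one of these radii. Hence $r<C\delta(\varphi(\zeta))$, proving (4.4).

Let $O$ be the union of the convex hulls of $B(0,1/2)\cup\{z\}$ over $z\in\Omega(Ar)$. By (4.4), $O\subset\Omega(r)$ for large $A$. The set $O$ is star-shaped with respect to $B(0,1/2)$. So $O=\{se^{i\theta}:s<f(\theta)\}$, where $1/2\le f\le1$ and $f$ has an absolute Lipschitz bound. Extending from $O$ by the reflection $se^{i\theta}\mapsto f(\theta)^2s^{-1}e^{i\theta}$ proves (E).

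*Step* 5. Fix $a'\in(a,a_*)$. Let $\rho<\delta(x_0)$ and $r\le c\rho$. Put $Z=\mathbb D\setminus\Omega(r)$ and $\sigma(\zeta)=\operatorname{dist}(\zeta,\Omega(\rho))$. We claim that
$$
m\big(Z\cap B(\zeta,\sigma(\zeta))\big)\le C(r/\rho)^{a'}\sigma(\zeta)^2,\qquad\zeta\in\mathbb D. \tag{4.5}
$$
Write $\sigma=\sigma(\zeta)>0$, and pick $z_0\in\Omega(\rho)$ within $2\sigma$ of $\zeta$. If $1-|z_0|\ge6\sigma$, the intersection is empty by (4.4). Otherwise, take $z_1\in[0,z_0]$ with $1-|z_1|=\min(6\sigma,1)$. Then $z_1\in\Omega(c\rho)$.

Let $T$ be an automorphism with $T(0)=z_1$, and let $\psi=\varphi\circ T$. On $\mathbb D\cap B(\zeta,\sigma)$ we have $|(T^{-1})'|\ge c/\sigma$. So it suffices to show that $m(T^{-1}Z)\le C(r/\rho)^{a'}$.

Let $s(\theta)$ be the first $s$ with $\delta(\psi(se^{i\theta}))\le r$, or $1$ if there is none. Then $m(T^{-1}Z)\le\int(1-s(\theta))\,d\theta$. By distortion, $\delta\circ\psi\le Cr$ on the radial segment from $s(\theta)$ to $(1+s(\theta))/2$. Hence
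$$
m(T^{-1}Z)\le Cm(\delta\circ\psi\le Cr)\le C(r/\rho)^{a'} .
$$
The last step is Chebyshev's inequality in (4.1), together with $|\psi'(0)|\ge c\rho$.

*Step* 6. We finish with an iteration of Campanato type. Let $h$ minimize the Dirichlet integral on $\mathbb D$ among the functions equal to $u$ on $\Omega(\rho)$. Then $|h|\le1$. By orthogonality and $F_0(u)\le F_0(h)$,
$$
t\int|\nabla(u-h)|^2=t\int|\nabla u|^2-t\int|\nabla h|^2\le4V(\rho).
$$
Off the closure of $\Omega(\rho)$, the function $h$ is harmonic, and it extends harmonically across the unit circle by even reflection. The mean value inequality gives
$$
|\nabla h(z)|^2\le C\sigma(z)^{-2}\int_{\mathbb D\cap B(z,\sigma(z)/2)}|\nabla h|^2 .
$$
Integrate over $Z$, and use Fubini's theorem and (4.5). This gives $t\int_Z|\nabla h|^2\le C(r/\rho)^{a'}e(\rho)$. Therefore
$$
e(r)\le C(r/\rho)^{a'}e(\rho)+8V(\rho).
$$
For a large fixed $N$ we obtain $e(r)\le\frac12N^{-a}e(Nr)+8V(Nr)$. This also holds if $Nr\ge\delta(x_0)$, because $e\le m(D)$. Iterating,
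$$
e(r)\le8\sum_{j\ge0}2^{-j}N^{-aj}V(N^{j+1}r)\le C\sup_{\rho\ge r}(r/\rho)^aV(\rho).
$$
Now (iii) follows from (4.2). ∎

**Example 4.2.** The threshold $a_*$ is exact. Let $a_*<\gamma\le1$. We construct a bounded simply connected domain with $V(r)\le Cr$ for which $\Theta(r)=O(r^\gamma)$ fails. The construction is in the spirit of the dandelions of Carleson and Makarov [6].

Fix $a\in(a_*,\gamma)$. Cut off the real and imaginary parts of $z+1/\bar z$ smoothly near $0$. Near the unit circle, they are harmonic with zero normal derivative, and the sum of their squared gradients is at least $4$. Transferred to any bounded simply connected $D$, they have the form $Kg$ with $g$ bounded. By (2.2), $m(\mathbb D\setminus\Omega(r))\le C\Theta(r)$. So it suffices to arrange that
$$
\int_{\mathbb D}(\delta\circ\varphi)^{-a}\,dm=\infty. \tag{4.6}
$$

The quantity $h\int(h|\psi'((1-h)e^{i\theta})|)^{-a}d\theta$ is unbounded over $\psi\in\mathcal S$ and $0<h<1$. Otherwise, Hölder's inequality would give (4.1) for all exponents below $a$.

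Put $\Psi=1/\psi$, so that $|\Psi'|\le C|\psi'|$ on $\{|z|\ge1/2\}$. Let $M$ be large. By distortion and a rotation, we can choose $\psi$, a small $h$, and $h$-separated points $z_j=(1-h)e^{i\theta_j}$ with $|\theta_j|\le1$, such that
$$
\sum_jh^2r_j^{-a}\ge M,\qquad r_j=h|\Psi'(z_j)| .
$$
The terms with $r_j>h$ have a bounded sum. So we may assume that all $r_j\le h$, and then $\sum r_j\le3$.

In this paragraph and the next, all constants are absolute. By the area theorem, $\Psi(\{|z|=s_0\})$ is a convex curve for a small $s_0$. It encloses
$$
O=\Psi\big(\{s_0<|z|<1-h,\ \operatorname{Re}z>0\}\big).
$$
The disks $B(\Psi(z_j),c_1r_j)$ are disjoint, and $\partial O$ crosses each in a nearly straight arc. In the part of the $j$th disk outside $O$, place a copy of the convex curve and of $O$, scaled by $c_2r_j$ with $c_2<1/3$. Turn it so that its copy of $\Psi(s_0)$ faces $\Psi(z_j)$. Join these two points by a straight corridor of width $c_3r_j$. Repeat the construction in every copy. The union $D$ is bounded and simply connected. Let $x_0=\Psi(1/2)$.

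A copy $\iota$ of scale $\lambda_\iota$ contains a copy $y_\iota$ of $x_0$, and $\delta(y_\iota)\asymp\lambda_\iota$. The half-annulus contains a disk of radius $1/8$ tangent at $z_j$. So the hyperbolic distance, in curvature $-1$, between $y_\iota$ and each of its children is at most $\log(1/h)+C$. In generation $n$, this gives $1-|\varphi^{-1}(y_\iota)|\ge(ch)^n$. Integrating over the preimages of the disjoint disks $B(y_\iota,c\lambda_\iota)$, we see that the integral in (4.6) is at least $c\sum_n(cM)^n$. This is infinite for large $M$.

Finally, $\sum\lambda_\iota<\infty$, and $O$ with its corridors is a fixed Lipschitz domain. A copy with $\lambda_\iota\ge Cr$ contributes at most $Cr\lambda_\iota$ to $V(r)$. Any other copy has area at most $C\lambda_\iota^2\le Cr\lambda_\iota$. Hence $V(r)\le Cr$.

## 5. Optimal couplings

In this section we assume one of the following.

**(A1)** $D$ is a Lipschitz domain, and $\gamma=1$.

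**(A2)** $D$ is a uniform domain or a Hölder domain, and $\sup_{t\le1}\Theta(r,t)\le Cr^\gamma$ with $\gamma>0$.

By Theorem 4.1, every uniform domain satisfies (A2) for some $\gamma$. So does every Hölder domain with $V(r)\le Cr^\gamma$ and $\gamma<a_*$.

Under either assumption, $\gamma\le1$ and $V(r)\le Cr^\gamma$. By (2.3) and Theorem 4.1(i),
$$
|(g,Rg)|\le C\big(\varepsilon^\gamma\|g\|_\infty^2+\varepsilon t^{-1/2}\|g\|_2^2\big),\qquad\varepsilon^2\le t\le1. \tag{5.1}
$$

Put $\ell=\log(1/\varepsilon)$, and write $x\preceq y$ for $x\le\ell^Cy$. By Stein's theorem [9, Section 1.4], a symmetric Markov semigroup is holomorphic and contractive on $L^p$, $p\ge2$, in the sector $|\arg z|<\pi/p$. Cauchy's formula then gives
$$
\|(1-t\Delta)^kP_t\|_{p\to p}+\|(1-t\mathcal L)^kP^\varepsilon_t\|_{p\to p}\le C_kp^k. \tag{5.2}
$$

**Lemma 5.1.** *For $\varepsilon^2\le t\le1$, there is $H\preceq t^{-d/2}$ such that $p_t\le H$ and $\iint(p_t^\varepsilon-H)^+\preceq\varepsilon^\gamma$.*

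*Proof.* Let $n=d+1/\ell$ and $q=2n/(n-2)$, so that $q\le C\ell$. For a small fixed ball $B_0$ around $x_0$,
$$
\|u\|_{L^q(D)}\le Cq\big(\|\nabla u\|_{L^2(D)}+\|u\|_{L^2(B_0)}\big). \tag{5.3}
$$
A uniform domain is a $W^{1,2}$ extension domain [14], so there (5.3) follows from the Sobolev and Poincaré inequalities.

For a Hölder domain, work in $\mathbb D$. The measure $\nu=|\varphi'|^2m$ satisfies $\nu(B(z,s))\le Cs^{2\alpha}$ for some $\alpha>0$. The deviation of $u$ from its mean on $\varphi^{-1}(B_0)$ is at most $C\int|\nabla u(\zeta)|\,|z-\zeta|^{-1}dm(\zeta)$. The part of this kernel with $|z-\zeta|\asymp2^{-j}$ maps $L^2(m)$ to $L^\infty$ with norm at most $C$, and to $L^2(\nu)$ with norm at most $C2^{-\alpha j}$. Interpolating and summing over $j$ gives (5.3).

Put $H_0=(C\ell^2/t)^{n/2}$, and note that $H_0\preceq t^{-d/2}$. Nash's argument [9, Section 2.4] and (5.3) give $p_t\le CH_0$.

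Let $S=D(A\kappa\varepsilon)$. By (2.4), (E) and (5.3), step functions satisfy
$$
\|f\|_{L^q(S)}^2\le C\ell^2\big(\mathcal E_\varepsilon(f)+\|f\|_2^2\big).
$$
Let $u=K^\varepsilon g$, where $g\ge0$ and $\|g\|_1=1$. Testing the equation for $u$ with $u\wedge s$ gives $\|u\wedge s\|_2^2+t\mathcal E_\varepsilon(u\wedge s)\le s$. Together with Markov's inequality, this yields
$$
m(S\cap\{u>s\})\le s^{-1}\min\big(1,(H_0/s)^{2/(d-1)}\big).
$$
So $K_S=\mathbf 1_SK^\varepsilon\mathbf 1_S$ maps $L^1$ to $L^{d/(d-1)}$ with norm at most $CH_0^{1/d}$. By duality and interpolation, the kernel of $K_S^d$ is at most $CH_0$. The kernel of $(K^\varepsilon)^d-K_S^d$ is nonnegative, with total mass at most $(d+1)m(U\setminus S)\le C\varepsilon^\gamma$.

Finally, $P_t^\varepsilon=Q(K^\varepsilon)^d$, where $Q=(1-t\mathcal L)^dP_t^\varepsilon$. The $L^\ell$ and $L^\infty$ norms of step functions are comparable. By (5.2) and symmetry, $\|Q\|_{1\to1}=\|Q\|_{\infty\to\infty}\preceq1$. Applying $Q$ to the two parts of $(K^\varepsilon)^d$ proves the lemma. ∎

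**Lemma 5.2.** *Let $\varepsilon^2\le t\le1/4$ and $\rho=\ell^2\sqrt t$. Then*
$$
\int_{\Lambda(\rho)}\|p^\varepsilon_{4t}(y,\cdot)-p_{4t}(y,\cdot)\|_1\,dy\preceq\varepsilon^\gamma, \tag{5.4}
$$
$$
\big\|\sqrt{p^\varepsilon_{4t}(y,\cdot)}-\sqrt{p_{4t}(y,\cdot)}\big\|_2\preceq\varepsilon t^{-1/2}\qquad\text{for }y\in D(\rho). \tag{5.5}
$$

*Proof. Step* 1. Let $p=4\ell$, and define the norm
$$
N(g)=\varepsilon^{\gamma/2}\|g\|_p+\varepsilon^{1/2}t^{-1/4}\|g\|_2 .
$$
The part of $g$ where $|g|>e\|g\|_p$ has $L^2$ norm at most $C\varepsilon^2\|g\|_p$. Apply (5.1) to the remaining part, and use $\|R\|_{2\to2}\le2$. After polarization, we get $|(f,Rg)|\le CN(f)N(g)$.

The semigroups and resolvents are contractions for $N$. Put
$$
T=P^\varepsilon_{2t}-P_{2t}=(P^\varepsilon_t-P_t)P_t+P_t^\varepsilon(P^\varepsilon_t-P_t).
$$
In the first term, write the last factor as $K^2(1-t\Delta)^2P_t$, and apply Lemma 3.1 and (5.2). Treat the adjoint of the second term in the same way. We obtain
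$$
|(f,Tg)|\preceq N(f)N(g). \tag{5.6}
$$

*Step* 2. By (3.1), the transition kernels at times $2t$ and $4t$ give mass $O(\varepsilon^{10})$ to $\{|x-y|>\rho\}$. So for (5.4) it is enough to integrate over $\Lambda(2\rho)\times\Lambda(2\rho)$. Since $P^\varepsilon_{4t}-P_{4t}=TP_{2t}+(TP_{2t}^\varepsilon)^*$, it suffices to show that
$$
\int_{\Lambda(2\rho)}\|Tk(\cdot,y)\|_1\,dy\preceq\varepsilon^\gamma\qquad\text{for }k=p_{2t}\text{ and }k=p^\varepsilon_{2t}.
$$
By Lemma 5.1, we may replace $k$ by $k_0=\min(k,H)\mathbf 1_{\{|x-y|\le\rho\}}$. We may also replace $T$ by the operator $T_0$ obtained by restricting its kernel to $\{|x-y|\le\rho\}$.

For $z\in[0,5\rho)^d$, let
$$
g_z=H^{-1}\sum_{y\in(z+5\rho\mathbb Z^d)\cap\Lambda(2\rho)}k_0(\cdot,y),\qquad f_z=\operatorname{sgn}(T_0g_z).
$$
The summands have disjoint supports, and so do their images under $T_0$. Therefore
$$
\int_{\Lambda(2\rho)}\|T_0k_0(\cdot,y)\|_1\,dy=H\int_{[0,5\rho)^d}(f_z,T_0g_z)\,dz .
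$$
Both $f_z$ and $g_z$ are bounded by $1$ and supported in $\Lambda(4\rho)$. By (2.1),
$$
N(f_z)N(g_z)\le C(\varepsilon^\gamma+\varepsilon t^{-1/2}\rho^\gamma)\preceq\varepsilon^\gamma .
$$
So $(f_z,T_0g_z)\preceq\varepsilon^\gamma$ by (5.6). As $H\rho^d\preceq1$, this proves (5.4).

*Step* 3. The bound (5.5) is trivial if $\varepsilon t^{-1/2}\ge\ell^{-7}$, so assume the opposite. Started from $y\in D(\rho)$, each process agrees with its free version up to time $4t$ with probability $1-O(\varepsilon^{10})$. By (3.4), the ratio of the two free densities is $1+O(\ell^6\varepsilon t^{-1/2})$ on $B(y,\rho)$. Their mass outside this ball is $O(\varepsilon^{10})$. This gives (5.5). ∎

**Theorem 5.3.** *Under* (A1) *or* (A2),
$$
w(\varepsilon)\le\varepsilon^\gamma\log^C(1/\varepsilon),\qquad W(\varepsilon)\le\varepsilon^{\gamma/2}\log^C(1/\varepsilon).
$$
*If also $V(r)\ge cr^\gamma$ for small $r$ and $b>\sqrt d/2$, then $w(\varepsilon)\ge c\varepsilon^\gamma$, and for each fixed $x\in D$ and $T>0$,*
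$$
\|p^\varepsilon_T(x,\cdot)-p_T(x,\cdot)\|_1\asymp\varepsilon^\gamma .
$$

*Proof.* Let $\mathsf h$ denote the Hellinger distance, as in (5.5). The $L^1$ distance between two probability densities lies between $\mathsf h^2$ and $2\mathsf h$. Also $m(D\triangle U)\le C\varepsilon^\gamma$. So Lemma 5.2 gives $\eta_j\preceq\varepsilon^\gamma+\varepsilon2^{j/2}$ whenever $2^{-j}\ge4\varepsilon^2$. Lemma 3.2, with the largest such $j$ as $n$, bounds $w$.

For $W$ we use the following inequality [13, Theorem V.4.21]. If two laws of a finite sequence have one-step conditional laws $\mu_i$ and $\mu_i'$, then their total variation distance is at most
$$
C\Big(\mathbb E\sum_i\mathsf h(\mu_i,\mu_i')^2\Big)^{1/2},
$$
where the expectation is under the first law. By stationarity and Lemma 5.2, $\zeta_j^2\preceq2^j(\varepsilon^\gamma+\varepsilon^22^j)$. Lemma 3.2 with $2^{-n}\asymp\varepsilon$ gives $W(\varepsilon)\preceq\varepsilon^{\gamma/2}+\varepsilon^{1/2}$.

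The remaining claims follow from Theorem 3.3, since $p_{T/2}$ is bounded by Lemma 5.1. ∎

**Example 5.4.** Let $b>\sqrt d/2$. In every bounded Lipschitz domain, the total variation error has exact order $\varepsilon$.

The von Koch snowflake is uniform and simply connected. It has $V(r)\asymp r^\gamma$, where
$$
\gamma=2-\log4/\log3=0.738\ldots<a_* .
$$
Its total variation error therefore has exact order $\varepsilon^\gamma$, and $w(\varepsilon)=\varepsilon^{\gamma+o(1)}$.

A $C^\alpha$ domain has a bounded heat kernel [5]. If $V(r)\ge cr^\alpha$, as for boundaries of Weierstrass type, then Theorems 3.3 and 4.1(i) show that the total variation error has exact order $\varepsilon^\alpha$.

**Example 5.5.** The exponent $\gamma/2$ cannot be improved for any $0<\gamma<a_*$. We use a classical domain of rooms and passages. Let $x_0$ be the center of the unit square. Above this square, place square rooms of sides $s_k=c2^{-k\gamma/2}$, $k\ge1$, with disjoint closures. Join the $k$th room to the unit square by a square passage of side $c2^{-k}$.

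The resulting domain is simply connected, and $V(r)\asymp r^\gamma$. The quasihyperbolic distance from $x_0$ to a point $x$ in the $k$th room or passage is at most $Ck+C\log(1/\delta(x))$. Since $\delta(x)\le s_k$, this is at most $C\log(1/\delta(x))$. By the criterion of Becker and Pommerenke [1], $D$ is a Hölder domain. So (A2) holds.

Choose $k$ with $\varepsilon/2\le c2^{-k}<\varepsilon$. No lattice square fits in the $k$th passage, so the walk never enters the $k$th room. Let $B$ be the concentric square of side $s_k/2$ in that room, and let $Z=\int_0^1\mathbf 1_B(X_t)\,dt$. Then $\mathbb EZ\asymp m(B)\asymp\varepsilon^\gamma$. By Lemma 5.1,
$$
\mathbb EZ^2\le C\int_0^1(\mathbf 1_B,P_t\mathbf 1_B)\,dt\preceq\varepsilon^2m(B)+m(B)^2 .
$$
So $X$ visits $B$ with probability at least $\ell^{-C}$. On this event, the uniform distance between the paths is at least $s_k/4$, under any coupling. Hence $W(\varepsilon)=\varepsilon^{\gamma/2+o(1)}$, although $w(\varepsilon)\le\varepsilon^{\gamma+o(1)}$.

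By narrowing the passages, one can make $V$ tend to $0$ as slowly as desired. By Theorem 3.3(iii), no single rate holds in all simply connected domains.

**Remark 5.6.** We have not determined the exponent of $W$ for the snowflake itself. We do not know whether the logarithms in Theorem 5.3 are needed, or whether the Hölder assumption in (A2) can be dropped for simply connected domains. The endpoint $\gamma=a_*$ is also left open. Except in Example 5.5, our lower bounds for the walk use $b>\sqrt d/2$.
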